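\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Empirical and Quantile CLTs for Markov and L\'evy Processes]{Necessary and Sufficient Conditions for Empirical and Quantile CLTs for Markov and L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuelbs, Kurtz and Zinn gave sufficient conditions for the empirical distribution functions of independent copies of a process to satisfy a CLT uniformly in time and space. We prove that for a stochastically monotone Markov process with continuous marginals this CLT holds if and only if the Gaussian limit is tight. For every L\'evy process it holds on compact time intervals away from $0$, together with a Dvoretzky--Kiefer--Wolfowitz inequality that does not depend on the process, and we determine exactly when it extends to time $0$. We also obtain necessary and sufficient conditions for the empirical quantile CLT for all processes with independent increments. For L\'evy processes tied down at $0$ these involve only the one dimensional distributions.
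\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $X^1,X^2,\dots$ be independent copies of a real valued process $X=\{X_t:t\in E\}$, called the input process, and put
\[
F(t,x)=P(X_t\le x),\qquad F_n(t,x)=\frac1n\sum_{j=1}^n 1\{X^j_t\le x\}.
\]
For $0<\alpha<1$ the corresponding quantiles are
\[
\tau_\alpha(t)=\inf\{x:F(t,x)\ge\alpha\},\qquad \tau^n_\alpha(t)=\inf\{x:F_n(t,x)\ge\alpha\}.
\]
We are concerned with CLTs, uniform in both variables, for the empirical and empirical quantile processes
\[
\nu_n(t,x)=\sqrt n\,\bigl(F_n(t,x)-F(t,x)\bigr),\qquad W_n(t,\alpha)=\sqrt n\,\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr).
\]
The only possible limit of $\nu_n$ is the centered Gaussian process $G$ with
\[
\E\, G(s,x)G(t,y)=P(X_s\le x,\,X_t\le y)-F(s,x)F(t,y).
\]

The subject began with Swanson's CLTs for the median and other quantiles of independent Brownian motions \cite{sw1,sw2}. Kuelbs, Kurtz and Zinn \cite{kkz} then proved the CLT for $\nu_n$ under their $L$ condition, which controls suprema of $X$ over small sets of times. They showed that the CLT fails for Brownian motion started at $0$, and that it holds if the starting point has a bounded density. Kuelbs and Zinn \cite{kz1} treated further inputs, including stable and compound Poisson processes with a smooth initial law, and deduced quantile CLTs. In \cite{kz2} they allowed $X_0=0$ for self-similar inputs with symmetric unimodal densities, assuming among other things that the CLT for $\nu_n$ holds on $[1,2]$. Later work includes a weighted version of the $L$ condition \cite{yang}, Bahadur--Kiefer representations for fractional Brownian motion \cite{km}, and uniform inequalities for the marginals of a Gaussian vector \cite{bm}.

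The CLTs just described give sufficient conditions. Necessary and sufficient conditions for a general class of sets are due to Gin\'e and Zinn \cite{gz} and Talagrand \cite{tal88}. Besides tightness of $G$, they require an estimate for the number of subsets that the class cuts out of the whole sample. The difficulty of checking this second condition was the motivation for \cite{kkz}, and in general it cannot be dropped.

Theorem \ref{markov} shows that it can be dropped for stochastically monotone Markov processes with continuous marginals. Monotonicity holds for one dimensional diffusions and for all processes with independent increments. For such inputs the CLT is therefore decided by the two dimensional distributions. Theorem \ref{levy} works this out for an arbitrary L\'evy process with an arbitrary initial law, and there atoms are allowed. Theorem \ref{quant} characterizes the quantile CLT for all processes with independent increments, and for a large class of other inputs. It uses no self-similarity, and it applies when the CLT for $\nu_n$ is false. Theorem \ref{levyquant} makes the criterion explicit for L\'evy processes started at $0$. The quantile CLTs of \cite{kz2} for stable processes and fractional Brownian motions are among the applications in Section \ref{sec6}.

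Several ideas are borrowed. Combining tightness of $G$ with an entropy bound at the single scale $n^{-1/2}$ comes from \cite{gz}. Our main step is to show that monotonicity makes the second of these follow from the first, and for this we use a first passage argument of Ottaviani--Skorokhod type. The distribution-free estimate in Lemma \ref{influence} rests on Peres's argument for the noise stability of weighted majority \cite{peres}, which was extended to product measures in \cite{bow}. The passage to quantiles follows Bahadur \cite{bah} and Vervaat \cite{ver}. A result in the spirit of Theorem \ref{markov}, for the occupation measure of a single ergodic diffusion path, is in \cite{vz}.

\section{Definitions, Notation, and Statements of Results}\label{sec2}

Weak convergence in $\ell_\infty(S)$ is defined with outer expectations, as in \cite{vw}. The letter $I$ denotes a closed subinterval of $(0,1)$.

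\begin{defin}
A centered Gaussian process on a set $S$ is \emph{tight} if it has a version with a Radon law on $\ell_\infty(S)$. Equivalently, $S$ is totally bounded for the $L_2$ distance of the process, and some version is uniformly continuous for that distance.

The \emph{empirical CLT} holds on $E$ if $\nu_n$ converges weakly in $\ell_\infty(E\times\R)$ to a tight version of $G$. The \emph{quantile CLT} holds on $E$ if, for every $I$, $W_n$ converges weakly in $\ell_\infty(E\times I)$ to some tight centered Gaussian process. We allow $W_n$ to be unbounded on an event whose outer probability tends to $0$, and redefine it to be $0$ there.
\end{defin}

\begin{defin}
Let $E\subseteq\R$. We call $X$ a \emph{monotone Markov process} if for all $s<t$ in $E$ and $y\in\R$ there is a nonincreasing function $h$ with
\[
P(X_t\le y\mid X_u,\ u\le s)=h(X_s)\quad\text{a.s.}
\]
We say $X$ has \emph{independent increments} if $X_{t_0},X_{t_1}-X_{t_0},\dots,X_{t_k}-X_{t_{k-1}}$ are independent whenever $t_0<\dots<t_k$. In both cases it is part of the definition that $E$ is countable or that the paths are right continuous.
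\end{defin}

Monotonicity is the usual notion from \cite{daley}. A Feller diffusion on an interval has it, since two independent copies can be merged when they first meet.

\begin{notat}
Let $V$ be uniform on $(0,1)$ and independent of $X$. As in \cite{kkz} we use the distributional transform
\[
U_t=\phi_t(X_t,V),\qquad \phi_t(x,v)=F(t,x-)+v\bigl(F(t,x)-F(t,x-)\bigr).
\]
Then $U_t$ is uniform on $(0,1)$, and almost surely $X_t=\tau_{U_t}(t)$ and $1\{X_t\le x\}=1\{U_t\le F(t,x)\}$; see \cite{rus}. Let $B$ be the centered Gaussian process with
\[
\E\,B(s,\beta)B(t,\alpha)=P(U_s\le\beta,\,U_t\le\alpha)-\alpha\beta,
\]
and put $\rho_\beta(s,t)=P(U_s\le\beta<U_t)=P(U_t\le\beta<U_s)$. Thus
\begin{equation}\label{dist}
\|B(s,\beta)-B(t,\beta)\|_2^2=2\rho_\beta(s,t),\quad \|B(t,\alpha)-B(t,\beta)\|_2^2\le|\alpha-\beta|.
\end{equation}
The concentration function of $\xi$ is $\Q(\xi;r)=\max_xP(x\le\xi\le x+r)$, and $\|\cdot\|$ is the sup-norm. The constant $K$ may change from line to line. It is absolute in Theorems \ref{markov} and \ref{levy}(i) and their proofs, and elsewhere it may depend on the process and on $I$.
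\end{notat}

\begin{thm}\label{markov}
Let $X$ be a monotone Markov process with each $F(t,\cdot)$ continuous. Then the empirical CLT holds on $E$ if and only if $G$ is tight. Moreover, if $\Gamma\le\infty$ is the supremum of $\E\max_S|G|$ over finite sets $S\subset E\times\R$, then
\[
\Gamma\le\sup_{n\ge1}\E\|\nu_n\|\le K\Gamma .
\]
\end{thm}

Neither monotonicity nor continuity can be omitted; see Section \ref{sec7}. For L\'evy processes, however, atoms cause no trouble.

\begin{thm}\label{levy}
Let $X_t=X_0+L_t$, where $L$ is any cadlag L\'evy process and $X_0$ is any random variable independent of $L$.

(i) If $0<a<b<\infty$, the empirical CLT holds on $[a,b]$. For all $n\ge1$ and $u>0$,
\begin{equation}\label{dkw}
P\Bigl(\sup_{a\le t\le b,\ x\in\R}|\nu_n(t,x)|>K\sqrt{\log\bigl(2+\log(b/a)\bigr)}+u\Bigr)\le e^{-2u^2}.
\end{equation}

(ii) Let $\ell(t)=\min\{r:\Q(L_t;r)\ge\frac12\}$. The empirical CLT holds on $[0,T]$ if and only if either $L$ is a compound Poisson process (possibly zero) plus a drift, or
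\begin{equation}\label{loglog}
\lim_{t\downarrow0}\ \Q\bigl(X_0;\ell(t)\bigr)\log\log(1/t)=0 .
\end{equation}
\end{thm}

\begin{rem}
For Brownian motion and the other stable processes, \eqref{loglog} reads $\Q(X_0;r)\log\log(1/r)\to0$ as $r\to0$. This is the exact boundary between the positive and negative results of \cite{kkz}. The dependence on $b/a$ in \eqref{dkw} is of the right order for every $L$ that is not compound Poisson plus a drift; see Remark \ref{sharp}.
\end{rem}

For quantiles we use three conditions, in which $E$ can be any set.

\medskip
\noindent(A-1): Each map $\alpha\mapsto\tau_\alpha(t)$ is differentiable on $(0,1)$, with derivative $q(t,\alpha)$. On every $I$ the functions $q(t,\cdot)$, $t\in E$, are uniformly bounded and equicontinuous.

\medskip
\noindent(A-2): The process $\tilde G(t,\alpha)=q(t,\alpha)B(t,\alpha)$ is tight on $E\times I$ for every $I$.

\medskip
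\noindent(A-3): $r\log N(r)\to0$ as $r\to0$. Here $N(r)$ is the least size of a partition of $E$ such that, for some function $m$ on $E$, every block $J$ satisfies
\[
P^*\Bigl(\sup_{s,t\in J}\bigl|(X_s-m(s))-(X_t-m(t))\bigr|>r\Bigr)\le r .
\]

\begin{rem}
If $X_t$ has a positive continuous density $f(t,\cdot)$, then $q(t,\alpha)=1/f(t,\tau_\alpha(t))$, and $\tilde G$ is the limit found in \cite{kz1,kz2}. Condition (A-1) allows $q$ to vanish, as it does at a fixed starting point.
\end{rem}

\begin{thm}\label{quant}
For any process $X$, the quantile CLT implies (A-1) and (A-2). Conversely, (A-1) and (A-2) imply the quantile CLT, with limit $\tilde G$, in each of the following cases:

(a) $X$ has independent increments;

(b) $X$ is a monotone Markov process with continuous marginals, and $\inf_{E\times I}q>0$ for every $I$;

(c) $X$ is any process satisfying (A-3).
\end{thm}

\begin{thm}\label{levyquant}
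Let $X$ be a cadlag L\'evy process with $X_0=0$, and let $J_k=[2^{-k-1}T,2^{-k}T]$. The quantile CLT holds on $[0,T]$ if and only if $q(t,\alpha)=\partial\tau_\alpha(t)/\partial\alpha$ exists and is continuous on $(0,T]\times(0,1)$, and for every $I$ the numbers $w_k=\sup_{J_k\times I}q$ satisfy
\begin{equation}\label{series}
\sum_{k\ge0}\exp(-\ep/w_k^2)<\infty\quad\text{for all }\ep>0 .
\end{equation}
Terms with $w_k=0$ are read as $0$.
\end{thm}

\section{Proof of Theorem \ref{markov}}\label{sec3}

We use the following facts about a centered Gaussian process $H$ on a set $S$; see Chapters 3 and 11 of \cite{lt}. Let $\mathcal N(\ep)$ be the largest number of points of $S$ at mutual $L_2$ distance at least $\ep$.

\medskip
\noindent(G-1) (Sudakov): $\ep\sqrt{\log\mathcal N(\ep)}\le K\,\E\|H\|$. If $H$ is tight, then $\ep^2\log\mathcal N(\ep)\to0$ as $\ep\to0$.

\medskip
\noindent(G-2) (Dudley): If $\int_0^\infty\sqrt{\log\mathcal N(\ep)}\,d\ep$ is finite, then $H$ is tight, and $K$ times this integral bounds $\E\sup_{z,z'}|H(z)-H(z')|$.

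\medskip
\noindent(G-3): Suppose $H$ is tight on each of the sets $S_k$, with maximal variance $\sigma_k^2$ there. If $\E\sup_{S_k}|H|\to0$ and $\sum_k\exp(-\ep/\sigma_k^2)<\infty$ for all $\ep>0$, then $H$ is tight on $\bigcup S_k$.

\medskip
\noindent For (G-3), Gaussian concentration and the Borel--Cantelli lemma give $\sup_{S_k}|H|\to0$ a.s., so $H$ is a uniform limit of tight processes.

\subsection{Some Lemmas and a Proposition}

Write $P_n$ for the empirical measure of $n$ independent copies of $(X,V)$. For a function or event $f$, put $\nu_n(f)=\sqrt n(P_n-P)f$, and let $G(f)$ be its Gaussian limit. The first lemma is standard.

\begin{lem}\label{finite}
(i) If $\mathcal F$ is a finite class of functions bounded by $M$, then
\[
\E\max_{\mathcal F}|\nu_n(f)|\le K\,\E\max_{\mathcal F}|G(f)|+KM\,n^{-1/2}\log(1+|\mathcal F|).
\]
(ii) If $D_1,\dots,D_N$ are events of probability at most $\delta$, then $\E\max_iP_n(D_i)\le2\delta+n^{-1}\log N$.
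\end{lem}

\begin{proof}
Adjoin $0$ to $\mathcal F$. Bernstein's inequality and Theorem 1.2.7 of \cite{tal05} bound the left side in (i) by
\[
K\gamma_2(\mathcal F,d_2)+Kn^{-1/2}\gamma_1(\mathcal F,d_\infty),
\]
where $d_2$ is the $L_2$ distance of $G$ and $d_\infty$ is the uniform distance. The majorizing measure theorem \cite[Theorem 2.1.1]{tal05} gives $\gamma_2\le K\E\max|G(f)|$. Also $\gamma_1\le KM\log(1+|\mathcal F|)$, because an admissible sequence can reach all singletons at the first level whose size permits it. Part (ii) follows from Jensen's inequality and $\E e^{nP_n(D_i)}\le e^{(e-1)n\delta}$.
\end{proof}

In the rest of this subsection $X$ is either a monotone Markov process with continuous marginals, or a process with independent increments. Let $\mathcal F_s=\sigma(V,X_u:u\le s)$.

\begin{lem}\label{mono}
For $s\le t$ and $0<\beta<1$ there is a version $g$ of $P(U_t\le\beta\mid\mathcal F_s)$ such that $g(\omega)\ge g(\omega')$ whenever $U_s(\omega)<U_s(\omega')$.
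\end{lem}

\begin{proof}
The case $s=t$ is trivial. If the marginals are continuous, then $U_s=F(s,X_s)$ and $\{U_t\le\beta\}=\{X_t\le y\}$ for some $y$, so the claim follows from the definition.

For independent increments, order $\R\times(0,1)$ lexicographically. Each $\phi_t$ is nondecreasing for this total order, and translation in the first coordinate preserves the order. Hence
\[
h(x,v)=P\bigl(\phi_t(x+X_t-X_s,v)\le\beta\bigr)
\]
is nonincreasing, and we take $g=h(X_s,V)$.
\end{proof}

The next lemma is the key to the proof. It turns information about pairs of times into information about a whole set of times.

\begin{lem}\label{maximal}
Let $J\subseteq E$ be countable, and suppose $\rho_\beta(s,t)\le\delta$ for all $s,t\in J$, where $\delta>0$. Then
\begin{align*}
P(U_u\le\beta+2\delta\text{ for all }u\in J)&\ge\beta-2\delta,\\
P(U_u\le\beta-2\delta\text{ for some }u\in J)&\le\beta+2\delta .
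\end{align*}
\end{lem}

\begin{proof}
We may assume $J$ is finite, with first point $s$ and last point $t$. For $u\in J$ let $g_u$ be the version of $P(U_t\le\beta\mid\mathcal F_u)$ from Lemma \ref{mono}.

We claim that $g_u\le\frac12$ on $\{U_u>\beta+2\delta\}$. Otherwise $\beta+2\delta<1$, and Lemma \ref{mono} gives $g_u>\frac12$ throughout $\{\beta<U_u\le\beta+2\delta\}$. This event has probability $2\delta$, so $\rho_\beta(u,t)=\E[g_u;U_u>\beta]>\delta$, a contradiction.

Decomposing according to the first $u\in J$ with $U_u>\beta+2\delta$, we obtain
\[
P\Bigl(U_s\le\beta,\ \max_JU_u>\beta+2\delta\Bigr)\le2P(U_s\le\beta<U_t)\le2\delta .
\]
Since $P(U_s\le\beta)=\beta$, the first inequality follows. In the same way $g_u\ge\frac12$ on $\{U_u\le\beta-2\delta\}$. Therefore $P(U_s>\beta,\ \min_JU_u\le\beta-2\delta)\le2\delta$, which gives the second inequality.
\end{proof}

\begin{prop}\label{main}
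Let $\Gamma_B$ be the supremum of $\E\max_S|B|$ over finite sets $S\subset E\times(0,1)$.

(i) $\sup_n\E\|\nu_n\|\le K\Gamma_B$.

(ii) If $B$ is tight on $E\times(0,1)$, the empirical CLT holds on $E$.

(iii) If $B$ is tight on $E\times I$ for every $I$, then for every $I$ the processes $\nu_n$ converge weakly to a tight limit on $\{(t,x):F(t,x)\in I\}$.
\end{prop}

\begin{proof}
Put $e(C,C')=P(C\triangle C')^{1/2}$. By Theorem 1.5.7 of \cite{vw}, for (ii) and (iii) it suffices to prove total boundedness and asymptotic equicontinuity with respect to $e$.

\emph{Reduction to a countable set of times.} If $E$ is uncountable, choose a countable $E_0\subset E$ such that every other point of $E$ is a limit from the right of points of $E_0$. Otherwise let $E_0=E$. Fix a sample and a point $(t,x)$. Take a rational $y>x$ so close to $x$ that no $X_t^j$, $j\le n$, lies in $(x,y]$ and $P(x<X_t\le y)$ is small. Then take $s\in E_0$ equal to $t$, or just to its right. By right continuity, $\{X_s\le y\}$ and $\{X_t\le x\}$ contain the same sample points and are as close as we wish in the distance $e$.

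Thus suprema and moduli of continuity of $\nu_n$ can be computed with $s\in E_0$ and $y$ rational, after slightly enlarging $I$ in (iii). It remains to study
\[
\mathcal C=\bigl\{\{U_t\le\alpha\}:t\in E_0,\ \alpha\in A\bigr\},
\]
where $A=[0,1]$ in (i) and (ii), and $A=I$ in (iii).

\emph{Brackets.} Let $0<\delta<1$. Let $N_1(\delta)$ be the least integer such that, for each $\beta\in(0,1)$ within $3\delta$ of $A$, the set $E_0$ is covered by $N_1(\delta)$ sets of $\rho_\beta$-diameter at most $\delta$. Balls around a maximal $\delta/2$-separated set form such a cover. By \eqref{dist} and (G-1),
\begin{equation}\label{sud}
\log N_1(\delta)\le K\Gamma_B^2/\delta,
\end{equation}
and under the hypothesis of (ii) or (iii) we have $\delta\log N_1(\delta)\to0$.

Suppose $[k\delta,(k+1)\delta)$ meets $A$. Intersect the covers for the levels $(k-2)\delta$ and $(k+3)\delta$, ignoring a level that lies outside $(0,1)$. For each resulting set $J$, put
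\[
C^-=\bigcap_{u\in J}\{U_u\le k\delta\},\qquad C^+=\bigcup_{u\in J}\{U_u\le(k+1)\delta\}.
\]
Lemma \ref{maximal} gives $P(C^-)\ge(k-4)\delta$ and $P(C^+)\le(k+5)\delta$. (For an ignored level the corresponding bound is trivial.) Also $C^-\subseteq\{U_t\le\alpha\}\subseteq C^+$ for $t\in J$ and $k\delta\le\alpha<(k+1)\delta$. Hence $\mathcal C$ is covered by at most $(1+1/\delta)N_1(\delta)^2$ brackets with $P(C^+\setminus C^-)\le9\delta$. In particular, $\mathcal C$ is totally bounded.

\emph{Conclusion.} Let $H(\delta)=\log\bigl(1+(1+1/\delta)N_1(\delta)^2\bigr)$. Choose one member of $\mathcal C$ in each bracket that contains one, and let $\pi C$ be the member chosen in a bracket containing $C$. Since
\[
|\nu_n(C)-\nu_n(\pi C)|\le\sqrt n\,(P_n+P)(C^+\setminus C^-),
\]
Lemma \ref{finite}(ii) yields
\begin{equation}\label{err}
\E\sup_{C\in\mathcal C}|\nu_n(C)-\nu_n(\pi C)|\le K\bigl(\sqrt n\,\delta+H(\delta)/\sqrt n\bigr).
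\end{equation}

For (i), note that $\Gamma_B\ge\E|B(t,\frac12)|>\frac13$. We may assume $\Gamma_B<\sqrt n$, since $\|\nu_n\|\le\sqrt n$. Take $\delta=\Gamma_B/\sqrt n$. Then \eqref{sud} gives $H(\delta)\le K\Gamma_B\sqrt n$, and (i) follows from \eqref{err} and Lemma \ref{finite}(i).

For (ii) and (iii), fix $\ep,\sigma>0$ and take $\delta=\ep/\sqrt n$, so that $H(\delta)=o(\sqrt n)$. If $e(C,C')<\sigma$ and $n$ is large, then $e(\pi C,\pi C')<2\sigma$. Applying Lemma \ref{finite}(i) to the differences of such pairs, and using \eqref{err}, we get
\[
\limsup_n\E\sup_{e(C,C')<\sigma}|\nu_n(C)-\nu_n(C')|\le K\ep+K\,\E\sup_{e(C,C')<2\sigma}|G(C)-G(C')|.
\]
The process $G$ restricted to $\mathcal C$ is $B$, which is tight, and $e$ dominates its $L_2$ distance. So the right side tends to $0$ with $\ep$ and $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{markov}}

\begin{proof}
Tightness of $G$ is necessary by definition. Since the marginals are continuous, $B(t,\alpha)=G(t,\tau_\alpha(t))$ and $G(t,x)=B(t,F(t,x))$. Hence $B$ is tight exactly when $G$ is, and $\Gamma_B=\Gamma$. Proposition \ref{main} now gives the CLT and the upper bound. The lower bound follows from the finite dimensional CLT.
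\end{proof}

\section{Proof of Theorem \ref{levy}}\label{sec4}

We will use the Kolmogorov--Rogozin inequality \cite[Chapter III]{petrov}: for independent $\xi_i$ and $r>0$,
\begin{equation}\label{kr}
\Q(\xi_1+\dots+\xi_m;r)\le K\Bigl(\sum_{i\le m}\bigl(1-\Q(\xi_i;r)\bigr)\Bigr)^{-1/2}.
\end{equation}
Adding an independent variable never increases $\Q$. Also, unless $L$ is compound Poisson plus a drift, $L_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{sato}.

\begin{lem}\label{influence}
Let $X$ be as in Theorem \ref{levy}, let $0\le s<t$, and put $f=1\{U_t\le\beta\}$. Let $f'$ be obtained from $f$ by replacing $X_t-X_s$ with an independent copy. Then
\[
\rho_\beta(s,t)\le P(f\ne f')\le\bigl(2(t-s)/t\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
With $g$ as in Lemma \ref{mono}, we have $P(f\ne f')=2\E g(1-g)$. By that lemma, either $g\le\frac12$ on $\{U_s>\beta\}$, or $g>\frac12$ on $\{U_s\le\beta\}$. Since
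\[
\rho_\beta(s,t)=\E[g;U_s>\beta]=\E[1-g;U_s\le\beta],
\]
in both cases $\rho_\beta(s,t)\le2\E g(1-g)$.

Let $m=\lfloor t/(t-s)\rfloor$. Let $Y_1,\dots,Y_m$ be the increments of $X$ over consecutive intervals of length $t-s$, the last of which ends at $t$. Let $f^i$ be obtained from $f$ by replacing $Y_i$ with an independent copy $Y_i'$. By symmetry, $P(f\ne f^i)=P(f\ne f')$ for every $i$.

Put $\varepsilon_i=1$ if $Y_i<Y_i'$ and $\varepsilon_i=-1$ if $Y_i>Y_i'$, tossing a fair coin in case of a tie. Condition on $V$, on $X_{t-m(t-s)}$, and on the unordered pairs $\{Y_i,Y_i'\}$. The $\varepsilon_i$ are then independent fair signs, $f$ is a nondecreasing function of them, and $f^i$ is its value after $\varepsilon_i$ is reversed. Hence $P(f\ne f^i)=2\E f\varepsilon_i$, and
\[
mP(f\ne f')=2\E\Bigl[\bigl(f-\tfrac12\bigr)\sum_i\varepsilon_i\Bigr]\le\E\Bigl|\sum_i\varepsilon_i\Bigr|\le\sqrt m .
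\]
Finally, $m\ge t/(2(t-s))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}(i)]
Lemma \ref{influence} gives $\rho_\beta(s,t)\le(2|\log(t/s)|)^{1/2}$. By \eqref{dist}, the process $B$ on $[a,b]\times(0,1)$ satisfies
\begin{equation}\label{poly}
\mathcal N(\ep)\le K\bigl(1+\log(b/a)\bigr)\ep^{-6},\qquad0<\ep\le1.
\end{equation}
By (G-2), $B$ is tight there and $\Gamma_B\le K\sqrt{\log(2+\log(b/a))}$. Proposition \ref{main} gives the CLT and the same bound for $\E\|\nu_n\|$. Changing one path changes $\|\nu_n\|$ by at most $n^{-1/2}$, so \eqref{dkw} follows from the bounded differences inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}(ii)]
Suppose first that $L$ is compound Poisson with rate $\lambda$, plus a drift. Lemma \ref{influence} gives $\rho_\beta(s,t)\le2\lambda|t-s|$. So $B$ is tight on $[0,T]\times(0,1)$ by (G-2), and Proposition \ref{main} applies.

From now on $L_t$ has no atoms for $t>0$. Then $\ell(t)$ and $\kappa(t)=\Q(X_0;\ell(t))$ are positive and nondecreasing.

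\emph{Sufficiency.} Let $t<1$, $r=\ell(\sqrt t)$ and $m=\lfloor t^{-1/2}\rfloor$. Since $\Q(L_{mt};r)\ge\frac12$, \eqref{kr} shows that $1-\Q(L_t;r)\le K\sqrt t$. Choose an interval of length $r$ at which $\Q(L_t;r)$ is attained. In Lemma \ref{influence} with $s=0$ we have $f=1\{X_0+L_t\le y\}$ for some $y$. If $L_t$ and its copy both fall in the chosen interval, then $f\ne f'$ forces $X_0$ into a fixed interval of length $r$. Therefore
\[
\rho_\beta(0,t)\le\kappa(\sqrt t)+K\sqrt t .
\]

Consider $\Delta(t,\beta)=B(t,\beta)-B(0,\beta)$ on $J_k\times(0,1)$, where $J_k=[2^{-k-1}T,2^{-k}T]$. By the last bound and \eqref{loglog}, its maximal variance satisfies $\sigma_k^2\log k\to0$. As in \eqref{poly}, $\Delta$ has $\mathcal N(\ep)\le K\ep^{-6}$ on these sets, uniformly in $k$. Hence (G-2) bounds its expected supremum by $K\sigma_k\sqrt{\log(e/\sigma_k)}$, which tends to $0$. By (G-3), $\Delta$ is tight on $[0,T]\times(0,1)$. Since $B(0,\cdot)$ is a Brownian bridge, $B$ is tight too, and Proposition \ref{main} applies.

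\emph{Necessity.} For every $s>0$ we have $\Q(L_s;\ell(s)/2)<\frac12$. By \eqref{kr} there is an integer $m$, independent of $s$, such that
\[
\Q(L_{ms};2\ell(s))\le4\,\Q(L_{ms};\ell(s)/2)\le\tfrac12 .
\]
Fix a small $t_0$, put $\delta=\kappa(t_0)$, and let $s\ge t_0$. Some interval $[x',x'']$ of length $2\ell(s)$ contains $X_s$ with probability at least $\delta/2$. Choose $x(s)$ dividing it into two parts of probability at least $\delta/4$ each. Let $t\ge(m+1)s$ and $Y=X_t-X_s$. For every $y$,
\begin{align*}
P\bigl(\{X_s\le x(s)\}\triangle\{X_t\le y\}\bigr)
&\ge\tfrac\delta4\bigl(P(Y>y-x')+P(Y\le y-x'')\bigr)\\
&\ge\tfrac\delta4\bigl(1-\Q(Y;2\ell(s))\bigr)\ge\tfrac\delta8 .
\end{align*}
The times $(m+1)^it_0\le T$ thus give at least $K^{-1}\log(1/t_0)$ sets at mutual $e$-distance at least $\sqrt{\delta/8}$.

If $G$ is tight, so is $G(t,x)+ZF(t,x)$, where $Z$ is an independent standard normal variable. The $L_2$ distance of this process is $e$. Total boundedness first forces $\kappa(t_0)\to0$ as $t_0\to0$, and then (G-1) gives \eqref{loglog}.
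\end{proof}

\begin{rem}\label{sharp}
If $0<4s\le t$, a bounded function of $L_s$ and a bounded function $\psi$ of $L_t$ have correlation at most $\frac12$. This is a case of the maximal correlation inequality of \cite{dks}. To see it, note that the conditional expectations of $\psi-\E\psi$ given each of the first four increments of length $s$ are projections onto orthogonal subspaces, and they have equal variances.

Now let $X_0=0$, and let $L_t$ have no atoms for $t>0$. The variables $B(4^ia,\frac12)$ are then at mutual distance at least $\frac12$. By (G-1) and Theorem \ref{markov}, on $[a,b]$ we have $\sup_n\E\|\nu_n\|\ge K^{-1}\sqrt{\log(2+\log(b/a))}$.
\end{rem}

\section{Proof of Theorem \ref{quant}}\label{sec5}

Write $u_n(t,\alpha)=\nu_n(\{U_t\le\alpha\})$ and $z=(t,\alpha)$. Almost surely $\tau^n_\alpha(t)=\tau_\xi(t)$, where $\xi$ is the $\lceil n\alpha\rceil$-th order statistic of $U^1_t,\dots,U^n_t$. If $q(z)$ exists, the Bahadur representation of $\xi$ and the delta method show that $W_n(z)+q(z)u_n(z)\to0$ in probability. So under (A-1) the finite dimensional distributions of $W_n$ converge to those of $\tilde G$.

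\subsection{Necessity}

Suppose $W_n$ converges weakly on $E\times I$ to a tight centered Gaussian process. Its standard deviation $\sigma(z)$ is bounded. Define
\[
q(z)=\frac{\sigma(z)}{\sqrt{\alpha(1-\alpha)}},\qquad\psi_{n,z}(u)=\sqrt n\bigl(\tau_{\alpha+u/\sqrt n}(t)-\tau_\alpha(t)\bigr).
\]
Let $z_n=(t_n,\alpha_n)\in E\times I$ satisfy $\alpha_n\to\alpha$ and $q(z_n)\to c$, possibly along a subsequence. Let $\zeta$ be $N(0,\alpha(1-\alpha))$. Weak convergence to a tight limit is uniform over bounded Lipschitz functions \cite[Section 1.12]{vw}, so $W_n(z_n)\Rightarrow c\zeta$. On the other hand, $W_n(z_n)=\psi_{n,z_n}(\zeta_n)$, where $\zeta_n$ is a normalized uniform order statistic and $\zeta_n\Rightarrow\zeta$.

If $\psi_{n,z_n}(u)\ge cu+\ep$ infinitely often, monotonicity of $\psi_{n,z_n}$ would give $P(\zeta\ge u)\le P(c\zeta\ge cu+\ep)$, which is false. The opposite inequality is excluded in the same way. So $\psi_{n,z_n}(u)\to cu$, and by monotonicity the convergence is locally uniform in $u$. It follows that
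\[
\sup_{z\in E\times I}\ \sup_{|u|\le2}|\psi_{n,z}(u)-uq(z)|\to0 .
\]
Given a small $h$, choose $n$ with $1\le|h|\sqrt n\le2$. We obtain $\tau_{\alpha+h}(t)-\tau_\alpha(t)=hq(t,\alpha)+o(h)$, uniformly on $E\times I$. Using this at both $\alpha$ and $\alpha+h$ gives equicontinuity of $q$. Thus (A-1) holds. The limit must then be $\tilde G$, which proves (A-2).

\subsection{Sufficiency in Case (c)}

Fix $I\subset I_1\subset I_2$, each interval in the interior of the next. Let $M\ge1$ bound $q$ on $E\times I_2$, and let $\omega$ be a common modulus of continuity of the functions $q(t,\cdot)$ on $I_2$. The $L_2$ distance $d$ of $\tilde G$ satisfies
\begin{equation}\label{dtilde}
d(z,z')\le|q(z)-q(z')|+q(z)\,\|B(z)-B(z')\|_2 .
\end{equation}

\begin{lem}\label{close}
Assume (A-1), and suppose $P(|X_s-X_t-c|>r)\le r$ for some constant $c$. If $r$ is small enough, depending only on $I_1$ and $I_2$, then for $\alpha\in I_1$:

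(i) $|\tau_\alpha(s)-\tau_\alpha(t)-c|\le(M+1)r$;

(ii) if $\tau_{\alpha+h}(s)-\tau_\alpha(s)>(M+2)r$, then $\rho_\alpha(s,t)\le h+r$.

\noindent Moreover, $d((s,\alpha),(t,\alpha))\to0$ as $r\to0$, uniformly over such $s,t$ and over $\alpha\in I$.
\end{lem}

\begin{proof}
Since $F(t,x-c+r)\ge F(s,x)-r$, we have $\tau_\alpha(t)\le\tau_{\alpha+r}(s)-c+r$. This and the symmetric inequality give (i). Under the hypothesis of (ii), the inequalities $U_t\le\alpha$ and $U_s>\alpha+h$ imply $X_s-X_t-c>r$ a.s. This gives (ii).

Comparing difference quotients with step $\sqrt r$, we find from (i) that
\[
|q(s,\alpha)-q(t,\alpha)|\le2(M+1)\sqrt r+2\omega(\sqrt r),\qquad\alpha\in I .
\]
It remains to bound $q(s,\alpha)\sqrt{2\rho_\alpha(s,t)}$. Given $\eta>0$, choose a small $h\le\eta^2$ with $\omega(h)\le\eta/2$. If $q(s,\alpha)\le\eta$, the product is at most $\eta$. Otherwise $\tau_{\alpha+h}(s)-\tau_\alpha(s)\ge h\eta/2$, so for small $r$ part (ii) bounds the product by $M\sqrt{2(h+r)}$. Now apply \eqref{dtilde}.
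\end{proof}

By (A-3) and a diagonal argument, there are $r_n=o(n^{-1/2})$ such that
\[
H_n=\log\bigl(nN(r_n)\bigr)=o(\sqrt n).
\]
Take the partition and the function $m$ that define $N(r_n)$. Subtracting $m$ from $X$ does not change $W_n$, $q$ or $U$, so we may suppose $m=0$. Let $S_n$ contain one point of each block, and let $\pi t\in S_n$ be the point in the block of $t$.

\emph{Step 1: from $E$ to $S_n$.} For each block $J$, let $D_J$ be an event of probability at most $r_n$ outside which $X$ oscillates by at most $r_n$ on $J$. By Lemma \ref{finite}(ii) there are numbers $\delta_n=o(n^{-1/2})$ such that $\max_JP_n(D_J)\le\delta_n$ with probability tending to $1$. On this event $F_n(t,x+r_n)\ge F_n(s,x)-\delta_n$ whenever $s$ and $t$ lie in the same block. Hence
\[
\tau^n_{\alpha-\delta_n}(\pi t)-r_n\le\tau^n_\alpha(t)\le\tau^n_{\alpha+\delta_n}(\pi t)+r_n .
\]
By Lemma \ref{close}(i), uniformly on $E\times I$,
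\begin{equation}\label{step1}
W_n(\pi t,\alpha-\delta_n)-o(1)\le W_n(t,\alpha)\le W_n(\pi t,\alpha+\delta_n)+o(1).
\end{equation}

\emph{Step 2: a finite set of levels.} For each $s\in S_n$, divide $[0,1]\times[0,M]$ into squares of side $1/n$. From each square met by the graph of $q(s,\cdot)$ over $I_2$, select one point $(\gamma',q(s,\gamma'))$ of the graph. Let $Z_n$ be the set of all resulting pairs $(s,\gamma')$. Then $\log|Z_n|\le KH_n$.

Put $Y_n(z)=q(z)u_n(z)$ for $z\in Z_n$. By Lemma \ref{finite}(i) and (A-2), $\E\|Y_n\|$ is bounded, and
\begin{equation}\label{step2}
\lim_{\sigma\to0}\ \limsup_n\ \E\max_{z,z'\in Z_n,\ d(z,z')\le\sigma}|Y_n(z)-Y_n(z')|=0 .
\end{equation}

\emph{Step 3: a Bahadur representation on $S_n$.} Apply Bernstein's inequality with exponent $4H_n$ to each $s\in S_n$ and each pair of levels in $\{0,\frac1n,\dots,1\}$, and interpolate by monotonicity. With probability tending to $1$, for all $s\in S_n$ and $\beta,\beta'\in[0,1]$,
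\begin{equation}\label{osc}
|u_n(s,\beta)-u_n(s,\beta')|\le K\bigl(\sqrt{|\beta-\beta'|H_n}+H_n/\sqrt n\bigr).
\end{equation}

Let $s\in S_n$ and $\alpha\in I_1$. Let $\xi$ be the $\lceil n\alpha\rceil$-th order statistic of the $U^j_s$, and put $v=\sqrt n(\xi-\alpha)$. Almost surely there are no ties, so $|v+u_n(s,\xi)|\le n^{-1/2}$. Taking $\beta'=0$ in \eqref{osc} shows that $|\xi-\alpha|\le K\sqrt{H_n/n}\to0$.

By the mean value theorem, $W_n(s,\alpha)=q(s,\gamma)v$ for some $\gamma$ between $\alpha$ and $\xi$. Choose $z=(s,\gamma')\in Z_n$ with $|\gamma-\gamma'|\le1/n$ and $|q(s,\gamma)-q(z)|\le1/n$. Then $|\xi-\gamma'|\le|v|/\sqrt n+1/n$. With $\ep_n=(H_n/\sqrt n)^{1/2}\to0$, \eqref{osc} gives
\[
|v+u_n(z)|\le K\ep_n(1+|v|).
\]
Multiply by $q(s,\gamma)$, and use $|u_n|\le\sqrt n$ to replace $q(s,\gamma)$ by $q(z)$ in front of $u_n(z)$. The result is
\[
|W_n(s,\alpha)+Y_n(z)|\le K\ep_n\bigl(M+|W_n(s,\alpha)|\bigr)+n^{-1/2}.
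\]
For large $n$ this implies $|W_n(s,\alpha)+Y_n(z)|\le o(1)(1+\|Y_n\|)$, uniformly in $s$ and $\alpha$. No lower bound on $q$ has been used.

\emph{Step 4: equicontinuity.} Combine Step 3 with \eqref{step1}. With probability tending to $1$, each $z\in E\times I$ has points $z^\pm\in Z_n$ such that, uniformly in $z$,
\[
-Y_n(z^-)-o_P(1)\le W_n(z)\le-Y_n(z^+)+o_P(1).
\]
If $z=(t,\alpha)$, these points have time coordinate $\pi t$ and level $\alpha+o(1)$. So Lemma \ref{close}, \eqref{dtilde} and \eqref{dist} show that $d(z,z^\pm)\to0$ uniformly. By \eqref{step2}, $W_n$ is asymptotically $d$-equicontinuous. By (A-2), $E\times I$ is totally bounded for $d$. Theorem 1.5.7 of \cite{vw} completes the proof of (c).

\subsection{Sufficiency in Case (a)}

It is enough to prove the next lemma.

\begin{lem}\label{additive}
If $X$ has independent increments and satisfies (A-1), then $N(r)\le Kr^{-3}$ for small $r$.
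\end{lem}

\begin{proof}
Let $r<\frac12$. By (A-1), $\tau_{3/4}(t)-\tau_{1/4}(t)$ is bounded, so $\Q(X_t;r)\ge r/K$ for all $t$. Call an interval $(s,t]$ with endpoints in $E$ \emph{bad} if $\Q(X_t-X_s;r)<1-r$. If $k$ disjoint bad intervals lie to the left of $t$, then \eqref{kr} gives $\Q(X_t;r)\le K(kr)^{-1/2}$. Hence $k\le Kr^{-3}$.

Let $k(t)$ be the largest number of disjoint bad intervals in $(-\infty,t]$, and partition $E$ into the level sets of $k(\cdot)$. There are at most $Kr^{-3}$ blocks, and no bad interval has both endpoints in one block.

Fix a block $J$ and a point $s_0\in J$. Take a countable set $J_0\subseteq J$ containing $s_0$ and dense in $J$ from the right, with $J_0=J$ if $E$ is countable. For $t\in J_0$ choose $m(t)$ so that $Z_t=X_t-X_{s_0}-m(t)$ satisfies $P(|Z_t|>r)\le r$, with $m(s_0)=0$. On each side of $s_0$ the $Z_t$ are partial sums of independent variables. Etemadi's inequality \cite[Theorem 22.5]{bill}, applied on each side, gives
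\[
P\Bigl(\sup_{J_0}|Z_t|>3r\Bigr)\le6r .
\]
For $t\in J\setminus J_0$, take $t_i\downarrow t$ in $J_0$. The numbers $m(t_i)$ are bounded because $X_{t_i}\to X_t$. Define $m(t)$ to be one of their limit points. Then $\sup_J|Z_t|=\sup_{J_0}|Z_t|$ on every path, and so $N(6r)\le Kr^{-3}$.
\end{proof}

\subsection{Sufficiency in Case (b)}

Here $B=\tilde G/q$ is tight on every $E\times I$, so Proposition \ref{main}(iii) applies. Thus $\bar\nu_n(t,\alpha)=\nu_n(t,\tau_\alpha(t))$ converges weakly to $B$ on every $E\times I$. In particular, it is bounded in probability and asymptotically equicontinuous in $\alpha$, uniformly in $t$.

Since the marginals are continuous,
\[
\tau^n_\alpha(t)\le\tau_{\alpha+u/\sqrt n}(t)\iff u+\bar\nu_n(t,\alpha+u/\sqrt n)\ge0 .
\]
Fix $\ep>0$. With inner probability tending to $1$, simultaneously on $E\times I$, the right side holds for $u=-\bar\nu_n(t,\alpha)+\ep$ and fails for $u=-\bar\nu_n(t,\alpha)-\ep$. By (A-1), $\|W_n+q\bar\nu_n\|\le M\ep+o_P(1)$. Hence $W_n$ has the same weak limit as $-q\bar\nu_n$, and Theorem \ref{quant} is proved. \qed

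\section{Proof of Theorem \ref{levyquant} and Some Applications}\label{sec6}

\subsection{Proof of Theorem \ref{levyquant}}

\begin{proof}
By Theorem \ref{quant}(a), we must show that the stated conditions are equivalent to (A-1) and (A-2). Note that $q(0,\cdot)=0$.

Assume the stated conditions. By \eqref{series}, $w_k\to0$. Together with uniform continuity of $q$ on compact subsets of $(0,T]\times(0,1)$, this gives (A-1). By \eqref{poly}, $\tilde G$ is tight on $J_k\times I$, with expected supremum at most $Kw_k$ and variance at most $w_k^2$. So (A-2) follows from (G-3).

Conversely, assume (A-1) and (A-2). Each $\tau_\alpha(t)$ is continuous in $\alpha$, and the law of $X_t$ is weakly continuous in $t$. Hence $\tau_\alpha(t)$ is continuous in $t$. By (A-1), $q$ is a locally uniform limit of continuous difference quotients, and so it is continuous.

If $X$ is compound Poisson plus a drift, then $X_t$ has an atom whose mass tends to $1$ as $t\to0$. In this case $w_k=0$ for large $k$. Otherwise $U_t$ is a function of $X_t$ for $t>0$. Let $n(\eta)$ be the number of $k$ with $w_k>\eta$, and for each such $k$ choose $z_k\in J_k\times I$ with $q(z_k)>\eta$. If $|j-k|\ge3$, Remark \ref{sharp} shows that $\tilde G(z_j)$ and $\tilde G(z_k)$ have correlation at most $\frac12$. Therefore $d(z_j,z_k)\ge\eta/K$. By (G-1), $n(\eta)$ is finite and $\eta^2\log n(\eta)\to0$. Grouping the terms according to $2^{-i-1}<w_k\le2^{-i}$ now gives \eqref{series}.
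\end{proof}

\subsection{Applications}

\subsubsection{L\'evy Processes}

Let $X$ be a nondegenerate stable L\'evy process of index $p\in(0,2]$, with any skewness and drift. Then $q(t,\alpha)=t^{1/p}q(1,\alpha)$, and $q(1,\cdot)$ is continuous. So Theorem \ref{levyquant} applies. The symmetric case is the one in \cite{kz2}.

Theorem \ref{levyquant} also applies to every L\'evy process with Gaussian variance $\sigma^2>0$. In that case the densities $f(t,x)$ are positive and jointly continuous for $t>0$. The non-Gaussian part is $o_P(\sqrt t)$ as $t\to0$, so $\sqrt t\,f(t,\sqrt t\,x)$ converges uniformly to the $N(0,\sigma^2)$ density. Hence $w_k=O(2^{-k/2})$.

Smooth positive densities are not enough in general. Let $x_k=2^{-10^k}$ and $\lambda_k=x_k^{-3/2}$, and put
\[
X_t=S_t+\sum_kx_k\bigl(N_k(t)-N_k'(t)\bigr).
\]
Here $S$ is symmetric $\frac14$-stable, $N_k$ and $N_k'$ are Poisson processes of rate $\lambda_k$, and all are independent. Because of $S$, the densities are smooth and positive for $t>0$.

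Consider the time $t_k=1/\lambda_k$. We have $P(|S_{t_k}|>x_k/8)\le Kx_k^{5/4}$. A jump of size $x_j$ with $j<k$ has occurred with probability at most $Kx_k^{1.35}$. By Chebyshev's inequality, the terms with $j>k$ contribute more than $x_k/8$ in absolute value with probability at most $Kx_k^{4.5}$. Hence
\[
P(x_k/4<X_{t_k}<3x_k/4)\le Kx_k^{5/4},
\]
while $F(t_k,x_k/2)$ converges to a number in $(0,1)$. By the mean value theorem, $q$ is unbounded on $(0,T]\times I$ for some $I$. So the quantile CLT fails on every interval $[0,T]$.

\subsubsection{Stationary and Self-Similar Markov Processes}

Let $X$ be a stationary monotone Markov process with right continuous paths and a continuous marginal. Put $h_k=2^{-2^k}$. Then the empirical CLT holds on $[0,1]$ if and only if
\begin{equation}\label{stat}
\lim_{j\to\infty}\ \sup_{0<\beta<1}\ \sum_{k\ge j}\bigl(2^k\rho_\beta(0,h_k)\bigr)^{1/2}=0 .
\end{equation}
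This is Fernique's criterion, made uniform in the level. Through the Lamperti transformation, it decides the hypothesis (A-3) of \cite{kz2} for self-similar monotone Markov processes with continuous marginals.

To prove it, let $s\le u\le t$. The function $g=P(U_t\le\beta\mid\mathcal F_u)$ takes its largest values on $\{U_u\le\beta\}$, so $\E[g;U_s\le\beta]\le\E[g;U_u\le\beta]$. Thus $\rho_\beta(u,t)\le\rho_\beta(s,t)$, and $\rho_\beta(0,h)$ is nondecreasing in $h$.

The grid of mesh $h_k$ in $[0,1]^2$ has at most $2^{2^{k+2}}$ points. By \eqref{dist}, it comes within $\sqrt{2\rho_\beta(0,h_k)}+\sqrt{h_k}$ of $(t,\beta)$. Generic chaining along these grids shows that \eqref{stat} makes $B$ tight, and Theorem \ref{markov} applies.

Conversely, let $T_k$ be sets of at most $2^{2^k}$ times. For each $k\ge j$, at least half of the interval $[0,h_j]$ lies farther than $h_{k+2}$ from $T_k$. Averaging over $t\in[0,h_j]$ in the majorizing measure theorem gives
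\[
\sum_{k\ge j+2}\bigl(2^k\rho_\beta(0,h_k)\bigr)^{1/2}\le K\,\E\sup_{t\le h_j}|B(t,\beta)-B(0,\beta)| .
\]
The functions $\beta\mapsto\rho_\beta(0,h)$ are $1$-Lipschitz and tend to $0$ pointwise as $h\to0$, hence uniformly. So if $B$ is tight, the right side tends to $0$ uniformly in $\beta$.

\subsubsection{Fractional Brownian Motions, Sheets, and Other Fields}

Let $E$ be arbitrary, and suppose each $X_t$ is distributed as $c(t)+w(t)\xi$. Here $w\ge0$ is bounded, and $\xi$ has a positive continuous density. Then the quantile CLT holds provided that
\begin{equation}\label{int}
\int_0^1\bigl(r^{-1}\log N(r)\bigr)^{1/2}\,dr<\infty .
\end{equation}

Indeed, (A-1) is clear, and (A-3) follows from \eqref{int} because $N$ is nonincreasing. To check (A-2), let $E_j=\{t:2^{-j-1}<w(t)/\|w\|\le2^{-j}\}$; where $w=0$ we have $\tilde G=0$. If $s,t\in E_j$ lie in one block of the partition defining $N(r)$, Lemma \ref{close}(ii) gives $\rho_\alpha(s,t)\le K2^jr$ for $\alpha\in I$. So on $E_j\times I$ the process $B$ has
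\[
\mathcal N(\ep)\le K\ep^{-2}N(2^{-j}\ep^2/K).
\]
By (G-2) and \eqref{int}, $B$ is tight there, with expected supremum at most $K2^{j/2}$. Since $q\le K2^{-j}$ on $E_j\times I$, (G-3) gives (A-2). Now apply Theorem \ref{quant}(c).

For a sample continuous Gaussian field on a bounded subset of $\R^d$ with $\E(X_s-X_t)^2\le K|s-t|^\gamma$, the number $N(r)$ grows at most like a power of $1/r$. This covers fractional and integrated Brownian motions, and Brownian sheets with any number of parameters. The same growth holds on $[0,T]$ for a self-similar process with stationary increments whose oscillation on $[0,1]$ has a moment of some positive order.

\section{Additional Comments on Theorem \ref{markov}}\label{sec7}

Both hypotheses of Theorem \ref{markov} are needed. We show this with the independent rare events of Durst and Dudley \cite{dd}; related examples are in \cite{kkz}. Let $Z$ be uniform on $(0,1)$, and let $\xi_k$ be Bernoulli with mean $p_k=(\log(k+2))^{-2}$, all independent. Put $X_k=Z+2\xi_k$ for $k\ge1$. This process has continuous marginals. It is Markov, since $X_k$ determines $Z$.

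We can write
\[
1\{X_k\le x\}=1\{Z\le x\}-\xi_k1\{x-2<Z\le x\}.
\]
For fixed $k$, the Gaussian process attached to the last term has variance at most $p_k$ and expected supremum at most $K\sqrt{p_k}$. So $G$ is tight by (G-3).

However, $\sum_kp_k^n=\infty$ for every $n$. Almost surely, therefore, there are infinitely many $k$ for which all $n$ copies have $\xi_k=1$. For these $k$ we have $F_n(k,1)=0$ and $F(k,1)=1-p_k$. Hence $\|\nu_n\|=\sqrt n$, and monotonicity cannot be omitted.

The process $X_k=\xi_k$ is a monotone Markov process with atoms, and the same argument applies to it. So continuity of the marginals cannot be omitted either.

\begin{thebibliography}{99}

\bibitem{bah} R. R. Bahadur, A note on quantiles in large samples, \emph{Ann. Math. Statist.} 37 (1966), 577--580.

\bibitem{bm} D. Bartl and S. Mendelson, Empirical approximation of the gaussian distribution in $\R^d$, arXiv:2309.02013.

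\bibitem{bill} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{bow} E. Blais, R. O'Donnell and K. Wimmer, Polynomial regression under arbitrary product distributions, \emph{Mach. Learn.} 80 (2010), 273--294.

\bibitem{daley} D. J. Daley, Stochastically monotone Markov chains, \emph{Z. Wahrsch. Verw. Gebiete} 10 (1968), 305--317.

\bibitem{dks} A. Dembo, A. Kagan and L. A. Shepp, Remarks on the maximum correlation coefficient, \emph{Bernoulli} 7 (2001), 343--350.

\bibitem{dd} M. Durst and R. M. Dudley, Empirical processes, Vapnik--Chervonenkis classes and Poisson processes, \emph{Probab. Math. Statist.} 1 (1980), 109--115.

\bibitem{gz} E. Gin\'e and J. Zinn, Some limit theorems for empirical processes, \emph{Ann. Probab.} 12 (1984), 929--989.

\bibitem{km} P. Kevei and D. M. Mason, Bahadur--Kiefer representations for time dependent quantile processes, arXiv:1606.06045.

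\bibitem{kkz} J. Kuelbs, T. Kurtz and J. Zinn, A CLT for empirical processes involving time-dependent data, \emph{Ann. Probab.} 41 (2013), 785--816.

\bibitem{kz1} J. Kuelbs and J. Zinn, Empirical quantile CLTs for time dependent data, arXiv:1111.4591.

\bibitem{kz2} J. Kuelbs and J. Zinn, Empirical quantile CLTs for some self-similar processes, arXiv:1308.4194.

\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{peres} Y. Peres, Noise stability of weighted majority, arXiv:math/0412377.

\bibitem{petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{rus} L. R\"uschendorf, On the distributional transform, Sklar's theorem, and the empirical copula process, \emph{J. Statist. Plann. Inference} 139 (2009), 3921--3927.

\bibitem{sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

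\bibitem{sw1} J. Swanson, Weak convergence of the scaled median of independent Brownian motions, \emph{Probab. Theory Related Fields} 138 (2007), 269--304.

\bibitem{sw2} J. Swanson, Fluctuations of the empirical quantiles of independent Brownian motions, \emph{Stochastic Process. Appl.} 121 (2011), 479--514.

\bibitem{tal88} M. Talagrand, Donsker classes of sets, \emph{Probab. Theory Related Fields} 78 (1988), 169--191.

\bibitem{tal05} M. Talagrand, \emph{The Generic Chaining}, Springer, 2005.

\bibitem{vw} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\bibitem{vz} A. W. van der Vaart and H. van Zanten, Donsker theorems for diffusions: necessary and sufficient conditions, \emph{Ann. Probab.} 33 (2005), 1422--1451.

\bibitem{ver} W. Vervaat, Functional central limit theorems for processes with positive drift and their inverses, \emph{Z. Wahrsch. Verw. Gebiete} 23 (1972), 245--253.

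\bibitem{yang} Y. Yang, A CLT for weighted time-dependent uniform empirical processes, arXiv:1412.8162.

\end{thebibliography}

\end{document}
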